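\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sharp Convergence of the $k$-Cap Process\\ on Geometric Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of the $k$-cap process, the $k$ vertices that receive the most edges from the previous round's winners become the new winners. Reid and Vempala showed that on a $d$-dimensional Gaussian geometric random graph of kernel width $\sigma=\Theta(k^{-1/d})$, the winners enter a ball of radius $O(\sigma\sqrt{\ln k/k})$ within $\mathrm{polylog}(k)$ rounds. We prove that the number of rounds is $\log_2\ln k-\log_2\ln\ln k+O(1)$ in probability, with matching upper and lower bounds. This holds for every width $\sigma\le1$, provided the number of vertices $n$ is polynomial in $k$ and $n\sigma^d\ge k^{1+d/2+\epsilon}$. The exponent $1+d/2$ cannot be lowered. The winners then form a Gaussian cloud that extends to distance $(\sqrt2+o(1))\sigma\sqrt{\ln k/k}$, and their root-mean-square radius stays $O(\sigma\sqrt{\ln k/k})$ forever, which is the best possible bound.
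\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Given $n$ numbers, the $k$-cap (or $k$-winners-take-all) function keeps the $k$ largest and discards the rest. It is a powerful gate in Boolean circuits~\cite{Maa00}. Iterating it on a directed graph gives the \emph{$k$-cap process}: a set $A_t$ of $k$ vertices fires, and the $k$ vertices that receive the most edges from it form $A_{t+1}$. We want to know where the sets $A_t$ end up and how many rounds they need to get there.

Reid and Vempala~\cite{RV23} studied these questions on geometric random graphs in $[0,1]^d$, where the edge probability is a Gaussian function of distance with width $\sigma$. They take $\sigma=\Theta(k^{-1/d})$ and $n=k^\beta$ vertices with $\beta\ge2+d$. Their main theorem says that, from a random start, $A_t$ fits in a ball of radius $O(\sigma\sqrt{\ln k/k})$ after at most $\ln^ck$ rounds, for some constant $c$. They also show that at all later times, all but $k^{2/3}$ winners lie in a ball of radius $\sigma k^{-1/3+\eta}$, where $\eta>0$ is a constant. To our knowledge, these have remained the best bounds. They left open whether any convergence survives when $\sigma$ is polynomially larger or smaller than $k^{-1/d}$.

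We show that the same convergence occurs at all these widths. We also find its exact speed, which is doubly logarithmic in $k$.

\paragraph{Motivation from the Brain.}
In the assembly model~\cite{PVM20}, vertices are neurons, edges are synapses, and the cap stands for inhibition. Synaptic plasticity is what makes activity settle in that model. The point of~\cite{RV23} is that spatial locality can confine activity without plasticity. Our results show that this needs no tuning of the range of connections to the number of active neurons.

\subsection{Main Results}

\paragraph{Formal Definition of the Process.}
We use the model of~\cite{RV23} and identify each vertex with its position.

\begin{definition}[Gaussian geometric random graph]
The vertex set $V$ consists of $n$ independent uniform points of $[0,1]^d$. Given $V$, each ordered pair $(y,x)$ is an edge independently with probability $\exp(-|x-y|^2/2\sigma^2)$. In particular, all loops are present.
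\end{definition}

\begin{definition}[$k$-cap process]
The set $A_0$ is a uniformly random $k$-subset of $V$. The \emph{input} $F_t(x)$ is the number of edges from $A_t$ to $x$. The set $A_{t+1}$ consists of the $k$ vertices of largest input, with ties broken uniformly at random. We write $m_t$ for the centroid of $A_t$.
\end{definition}

Throughout, $d\ge1$, $\beta$ and $0<\epsilon\le1$ are fixed, $k\to\infty$, and
\begin{equation}\label{eq:range}
\sigma\le1,\qquad n\le k^\beta,\qquad n\sigma^d\ge k^{1+d/2+\epsilon}.
\end{equation}
The letters $c,C$ denote positive constants that depend only on $d,\beta,\epsilon$ and may change from line to line. ``With high probability'' (whp) means with probability $1-o(1)$.

\paragraph{Convergence of the Process.}
Let $T$ be the first time at which $A_t$ fits in a ball of radius $2\sigma\sqrt{\ln k/k}$, and put
\[
t^*=\log_2\ln k-\log_2\ln\ln k .
\]

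\begin{theorem}\label{thm:time}
Assume~\eqref{eq:range}. Then $T>t^*-6$ with high probability, and for every fixed $j\ge0$,
\[
\P(T>t^*+j)\le Ce^{-cj}+o(1).
\]
The lower bound still holds if the radius in the definition of $T$ is raised to $\sigma(\ln k)^9/\sqrt k$.
\end{theorem}

Thus $T-t^*$ is bounded in probability. The next theorem describes the state that the process reaches.

\begin{theorem}\label{thm:shape}
Assume~\eqref{eq:range}, and let $\omega\to\infty$ arbitrarily slowly. With high probability, for all $t$ with $t^*+\omega\le t\le k^{\epsilon/10}$, every vertex of $A_{t+1}$ receives an edge from every vertex of $A_t$ and lies within $2\sigma\sqrt{\ln k/k}$ of $m_t$. For any deterministic $t=t(k)$ in this range and any fixed bounded Lipschitz function $f$, with high probability
\begin{gather*}
\max_{x\in A_{t+1}}|x-m_t|=(\sqrt2+o(1))\,\sigma\sqrt{\ln k/k},\\
\frac1k\sum_{x\in A_{t+1}}f\Big(\frac{\sqrt k}{\sigma}(x-m_t)\Big)=\int f\,d\gamma_t+o(1).
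\end{gather*}
Here $\gamma_t$ is the law of a standard Gaussian vector $\xi$ conditioned on $m_t+\sigma\xi/\sqrt k\in[0,1]^d$.
\end{theorem}

The graph is fixed, so over an infinite run the process keeps reusing the same edges and visits atypical sets. The mean-square radius nevertheless stays small.

\begin{theorem}\label{thm:forever}
Assume~\eqref{eq:range}. With high probability, simultaneously for all $t\ge T$,
\[
\frac1k\sum_{x\in A_t}|x-m_t|^2\le C\sigma^2\,\frac{\ln k}{k},
\]
and the left side is at least $c\sigma^2\ln k/k$ for infinitely many $t$.
\end{theorem}

So for every $r$ and all $t\ge T$, at most $C\ln k/r^2$ winners are farther than $r\sigma$ from $m_t$. Taking $r=k^{-1/3+\eta}$ recovers the all-time bound of~\cite{RV23}. Taking $r$ of order $\sqrt{\ln k/k}$ shows that a much smaller ball always holds $99\%$ of the winners.

\paragraph{Parameter Range.}
The setting of~\cite{RV23} satisfies~\eqref{eq:range} with $\epsilon=1/4$. For their width, we need only $\beta>2+d/2$. The last condition in~\eqref{eq:range} is necessary up to the factor $k^\epsilon$: if $n\sigma^d\le k^{1+d/2-\epsilon}$, then whp no ball of radius $O(\sigma\sqrt{\ln k/k})$ contains $k$ vertices.

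\paragraph{Organization.}
We outline the argument next and give the proofs in Section~\ref{sec:analysis}. Section~\ref{sec:conclusion} lists what remains open. The appendix collects tail bounds and estimates for the Gaussian kernel.

\subsection{Analysis Outline}

We follow $M_t$, the largest expected input that $A_t$ produces at any point of space. Up to constants, this is the largest number of winners in a ball of radius $\sigma$. The proof has three stages.

First, $M_t$ exceeds every power of $\ln k$ within two rounds (Lemma~\ref{lem:start}). If the winners were spread over almost $k$ places, then one of those places would contain enough extra sources by chance to dominate.

Second, a single cluster takes over in $O(1)$ rounds (Lemma~\ref{lem:break}). The winners are almost an independent sample, so their expected input fluctuates from place to place. If the next winners are not localized, they must be strongly biased toward the upward fluctuations. Such a bias costs entropy, and the loss of entropy multiplies $M_t$ by a power of $k$.

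Third, the cluster contracts. Up to logarithmic factors, $k-M_t$ is replaced by its square root in each round. We bound this decay from both sides, and it takes $t^*+O(1)$ rounds to go from $k$ to a power of $\ln k$. A Poisson approximation handles the last $O(1)$ rounds.

Under~\eqref{eq:range}, vertices can fire more than once, so the edges used in a round need not be new. Two observations control this. The past depends on the in-edges of a vertex only through the list of rounds that it won. Also, the repeated winners carry a negligible part of both the mean and the variance of the inputs.

The picture of clumping, competition and contraction is due to~\cite{RV23}. So are the ideas of bounding the threshold by the vertices near a maximum and of taking a union bound over all $k$-sets. The second stage uses a discrete form of the integration-by-parts identity for overlaps in spin glasses (see~\cite{BC20}), together with an entropy bound on selection bias in the style of~\cite{RZ16}. Counting the lists of rounds won is a description-length argument, as in~\cite{DFH15}.

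\section{Analysis of the $k$-cap process}\label{sec:analysis}

Rescale space by $1/\sigma$. The vertices now lie in $\Omega=[0,L]^d$ with $L\ge1$, their density is $\lambda=n\sigma^d$, and the edge probability is $g(x,y)=e^{-|x-y|^2/2}$. Write $\ell=\ln k$, so that $\ln n=\Theta(\ell)$. By symmetry, we take $A_0$ to be the first $k$ vertices.

Divide $\Omega$ into congruent cubes of side between $1/2$ and $1$, called \emph{cells}. Divide each cell into congruent cubes of side between $k^{-1/2-\epsilon/(4d)}$ and twice that, called \emph{grains}. The expected number $n_0$ of vertices in a grain satisfies
\[
n_0\ge k^{1+3\epsilon/4}.
\]

For $A\subset V$, let $F_A(x)$ be the number of edges from $A$ to $x$. We call the points of $A$ \emph{sources}. For any point $x$, put
\[
\mu_A(x)=\sum_{y\in A}g(x,y),\qquad v_A(x)=\sum_{y\in A}g(x,y)(1-g(x,y)),\qquad M_A=\max_x\mu_A(x).
\]
When $A=A_t$ we write $\mu_t,v_t,M_t$. Lemma~\ref{lem:kernel} lists the properties of these functions that we use.

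We break ties with independent uniform labels $U_t(x)\in[0,1]$. The \emph{score} of $x$ is $S_t(x)=F_t(x)+U_t(x)$. If $\tau_t$ is the $k$th largest score, then $A_{t+1}=\{x:S_t(x)\ge\tau_t\}$. Let $O_t=A_0\cup\dots\cup A_t$, with $O_{-1}=\emptyset$, and let $B_t=A_t\cap O_{t-1}$ be the set of repeated winners.

\subsection{A single round}

\begin{lemma}\label{lem:graph}
With high probability, the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every grain contains $(1+o(1))n_0$ vertices, and no edge is longer than $\ell$.
\item For every vertex $y$ and every grain, the number of vertices $x$ in the grain with no edge from $y$ is at most $2\sum_x(1-g(x,y))+C\ell$. The sum is over the vertices of the grain.
\item For all $k$-sets $A,A'\subset V$, if $D$ is the average of $k-\mu_A$ over $A'$, then the average of $k-F_A$ over $A'$ is within $C(\sqrt{D\ell}+\ell)$ of $D$.
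\item For all $t\le\ell$, $x\in V$ and $A\in\{A_t,B_t\}$, we have $|F_A(x)-\mu_A(x)|\le C(\sqrt{v_A(x)\ell}+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements follow from Bernstein's inequality and union bounds. For (G3), the number of missing edges from $A$ to $A'$ has mean $kD$, and there are at most $n^{2k}$ pairs of sets.

For (G4), fix $x$ and condition on everything except the edges into $x$. Prescribe which of $A_1,\dots,A_t$ contain $x$, and in each round fill the remaining places with the best vertices other than $x$. This defines $2^t\le k$ trajectories. None of them depends on the edges into $x$, and the true trajectory is one of them. Apply Bernstein's inequality to each, and take a union bound over trajectories, $x$ and $t$.
\end{proof}

Let $\cF_t$ be generated by all positions, the labels of the rounds before $t$, and the edges out of $O_{t-1}$. It determines $A_0,\dots,A_t$. Given $\cF_t$, the edges out of $A_t\setminus B_t$ have their original law, so the scores $S_t(x)$ are independent. Define
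\[
P_t(x,\tau)=\P(S_t(x)>\tau\mid\cF_t),
\]
and let $P_t(x)$ be the value of this function at the random level $\tau=\tau_t$.

\begin{lemma}\label{lem:sample}
Take any $\cF_t$-measurable family of $n^{O(1)}$ functions $f:V\to[0,1]$. With conditional probability at least $1-n^{-2}$, all of them satisfy
\begin{equation}\label{eq:sample}
\sum_{x\in A_{t+1}}f(x)=(1+o(1))\sum_{x\in V}P_t(x)f(x)+O(\ell^2).
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\tau$, the sum of $f$ over $\{S_t>\tau\}$ has mean $b(\tau)=\sum_xP_t(x,\tau)f(x)$ and variance at most $b(\tau)$. By Bernstein's inequality, with the stated probability it is within $b(\tau)/\sqrt\ell+\ell^2$ of its mean, for all $f$ and all $\tau\in n^{-1}\mathbb Z\cap[0,k+1]$. The sum is monotone in $\tau$, and $b$ changes by at most $1$ between consecutive grid points.
\end{proof}

By passing to a fine net, we may use~\eqref{eq:sample} for the \emph{test functions}
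\[
1,\qquad g(z,\cdot),\qquad g(z,\cdot)(1-g(z,\cdot))\qquad(z\in\Omega),
\]
and for their restrictions to $O_t$. The choice $f=1$ gives $\sum_xP_t(x)=(1+o(1))k$. Hence
\begin{equation}\label{eq:level}
\sum_xP_t(x,\tau)\ge2k\ \Longrightarrow\ \tau_t>\tau,\qquad\qquad
\sum_xP_t(x,\tau)\le k/2\ \Longrightarrow\ \tau_t<\tau .
\end{equation}
From now on we discard the outcomes on which Lemma~\ref{lem:graph} fails, or Lemma~\ref{lem:sample} fails for some $t\le k$. We never condition on these lemmas. To estimate $P_t(x,\tau)$ we use only those parts of Lemma~\ref{lem:graph} that $\cF_t$ determines.

\begin{definition}
Time $t$ is \emph{fresh} if $\sum_{B_t}f\le k^{-\epsilon/2}\sum_{A_t}f+\ell^3$ for every test function $f$. It is \emph{regular} if it is fresh and
\[
v_t(x)\ge w_t:=M_t^{\,2^{-t-1}}\ell^{-10}\qquad\text{for all $x\in\Omega$ with }\mu_t(x)\ge M_t/2 .
\]
\end{definition}

Regularity says that no large cluster is too tight. It will give the lower bound on $T$. The next lemma is how we establish it.

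\begin{lemma}\label{lem:flat}
Let $t\le\ell$ and $k^{-1/2}\le\rho\le1/\ell$. Suppose $P_t(x)\le2P_t(x')+n^{-5}$ for all vertices with $\|x-x'\|_\infty\le\rho$. Then time $t+1$ is fresh, and $v_{t+1}\ge c\rho^2\mu_{t+1}-C\ell^2$ on $\Omega$.
\end{lemma}

\begin{proof}
Group the grains into boxes with sides between $\rho/3$ and $\rho$, and fix $z\in\Omega$. Boxes farther than $\ell$ from $z$ contribute $o(1)$ to any sum involving $g(z,\cdot)$. On each other box, $g(z,\cdot)$ varies by at most a constant factor. By (G1), a constant fraction of the vertices $x$ of such a box satisfy $|x-z|\ge c\max_{x'}|x'-z|\ge c\rho/6$, where $x'$ ranges over the box.

Since $1-g(z,x)=\Theta(\min\{1,|x-z|^2\})$, two things follow. The average of $g(1-g)$ over the vertices of the box is at least $c\rho^2$ times the maximum of $g$. And the maximum of each test function $f$ on the box is at most $C$ times its average. Summing over boxes and using the hypothesis on $P_t$,
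\[
\sum_VP_t\,g(1-g)\ge c\rho^2\sum_VP_t\,g-o(1),\qquad
\sum_{O_t}P_tf\le\frac{C|O_t|}{n_0}\sum_VP_tf+o(1).
\]
As $|O_t|/n_0\le(\ell+1)k^{-3\epsilon/4}$, the lemma follows from~\eqref{eq:sample}.
\end{proof}

At a regular time, the winning probabilities are Gaussian tails. Write $\bar\Phi$ for the standard normal tail.

\begin{lemma}\label{lem:gauss}
Suppose $t\le\ell$ is regular and $w_t\ge\ell^{20}$. Then $\tau_t>M_t$, $M_{t+1}\ge cM_t$, and $t+1$ is regular. Moreover, $W=\bar\Phi\big((\tau_t-\mu_t)/\sqrt{v_t}\big)$ satisfies $W\le k^{-\epsilon/2}$ on $\Omega$, and for all $z\in\Omega$,
\begin{equation}\label{eq:meanfield}
\lambda\int_\Omega W=(1+o(1))k,\qquad
\mu_{t+1}(z)=(1+o(1))\,\lambda\int_\Omega g(z,x)W(x)\,dx+O(\ell^2).
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $t$ from $\mu,v,M,w,B$. We first claim that, uniformly over vertices $x$ and levels $\tau\ge M$,
\begin{equation}\label{eq:tail}
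P_t(x,\tau)=(1+o(1))\,\bar\Phi\Big(\frac{\tau-\mu(x)}{\sqrt{v(x)}}\Big)+O(n^{-10}).
\end{equation}
If $\mu(x)<M/2$, both tails are at most $e^{-cM}$, by (G4) for $B$ and Bernstein's inequality, and $M\ge w\ge\ell^{20}$. Otherwise $v(x)\ge\ell^{20}$. Freshness then gives $v_B(x)=O(\ell^{-17})v(x)$, and (G4) gives $|F_B(x)+U_t(x)-\mu_B(x)|\le\sqrt{v(x)}/\ell^2$. Errors of this size change a normal tail at $O(\sqrt\ell)$ standard deviations by a factor $1+o(1)$. So in that range~\eqref{eq:tail} follows from Lemma~\ref{lem:prob}(c), applied to the edges from $A_t\setminus B$. Beyond that range both tails are $O(n^{-10})$.

The vertices in the grain of a maximizer of $\mu$ have $\mu\ge M-o(1)$ by Lemma~\ref{lem:kernel}(c), and hence $P_t(x,M)\ge1/3$. By~\eqref{eq:level}, $\tau_t>M$.

Let $\rho=w^{1/4}M^{-1/2}\ell^{-2}$, which lies in $[k^{-1/2},1/\ell]$. Suppose $W(x)\ge n^{-6}$. Then $v(x)\ge w$ and $M-\mu(x)\le C\sqrt{v(x)\ell}$. For $\|x-x'\|_\infty\le\rho$, Lemma~\ref{lem:kernel}(c) gives
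\[
|\mu(x')-\mu(x)|\le C\ell^{-7/4}\sqrt{v(x)},\qquad
\big|\sqrt{v(x')}-\sqrt{v(x)}\big|\le\ell^{-6}\sqrt{v(x)}.
\]
Therefore $W(x')=(1+o(1))W(x)$. Together with (G1), \eqref{eq:sample} and~\eqref{eq:tail}, this proves~\eqref{eq:meanfield}. It also gives $W\le2k/n_0\le k^{-\epsilon/2}$ and the hypothesis of Lemma~\ref{lem:flat}.

By (G4), every winner has $\mu\ge M/2$. So $A_{t+1}$ meets at most $Ck/M$ cells by Lemma~\ref{lem:kernel}(b), and $M_{t+1}\ge cM$. Finally, wherever $\mu_{t+1}\ge M_{t+1}/2$, Lemma~\ref{lem:flat} gives
\[
v_{t+1}\ge c\sqrt w\,\ell^{-4}\,\frac{M_{t+1}}{M}\ge c\,\ell^{-9}M_{t+1}^{\,2^{-t-2}}\ge w_{t+1}.\qedhere
\]
\end{proof}

To break the symmetry between competing regions we need exact independence. For $t\ge1$, let $x_t^\circ$ be the vertex with score $\tau_{t-1}$, and let $Y_t=A_t\setminus(O_{t-1}\cup\{x_t^\circ\})$.

\begin{lemma}\label{lem:iid}
There is a $\sigma$-field $\cG_t$ that determines $|Y_t|$ and the point sets $A_0,\dots,A_{t-1},B_t,\{x_t^\circ\}$, such that given $\cG_t$, the positions of the vertices of $Y_t$ are independent and identically distributed.
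\end{lemma}

\begin{proof}
Index the vertices by $[n]$. The \emph{type} of $x$ consists of its position, its labels, and uniform variables $(R_{y,x})_{y\in[n]}$, where $(y,x)$ is an edge when $R_{y,x}\le g(x,y)$. The types are i.i.d. Let $\cG_t$ be generated by the index set $Y_t$ and the types outside it.

Fix $J\subset[n]\setminus A_0$ with $|J|<k$, and fix the types outside $J$. Run the process without $J$, obtaining $A'_0,\dots,A'_{t-1}$ and thresholds $\tau'_0,\dots,\tau'_{t-2}$. Let $\tau'_{t-1}$ be the $(k-|J|)$th largest score in its round $t-1$. Then $Y_t=J$ if and only if
\begin{itemize}
\item the $k-|J|-1$ vertices outside $J$ that exceed $\tau'_{t-1}$ all lie in $A'_0\cup\dots\cup A'_{t-1}$, and
\item each $x\in J$ has score below $\tau'_s$ from $A'_s$ for all $s\le t-2$, and score above $\tau'_{t-1}$ from $A'_{t-1}$.
\end{itemize}
The first condition does not involve the types in $J$. The second imposes the same constraint on each of them separately. So they remain i.i.d.\ given $Y_t=J$.
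\end{proof}

\subsection{Characterization of $A_1$ and $A_2$}

When $\sigma$ is small, the initial inputs are too small for a normal approximation. We show that this lasts for at most two rounds. Put $K_t=\exp(\ell^{(t+1)/4})$ for $t=0,1,2$.

\begin{lemma}\label{lem:start}
With high probability, some time $t_0\le2$ is regular and has $M_{t_0}>K_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the first $t\le2$ with $M_t>K_t$ is regular.}
If $k/L^d\le\ell^2$, then whp $M_0\le C\ell^2$. Otherwise, whp every axis-parallel cube of side $1/8$ in $\Omega$ contains $\Theta(k/L^d)$ points of $A_0$. In that case $v_0\ge cM_0$ on $\Omega$, so time $0$ is regular.

For a set $A$ of sources and $x\in\Omega$, let $W_A(x,\tau)$ be the probability that a uniform label plus a sum of independent indicators with means $g(x,y)$, $y\in A$, exceeds $\tau$. If $B_t=\emptyset$, then $P_t(x,\tau)=W_{A_t}(x,\tau)$.

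Suppose $M_A\le K_t$ and $\|x-x'\|_\infty\le\rho_t:=1/(K_t\ell^3)$. Sources within distance $\ell$ of $x$ have $g(x',y)\ge(1-C\rho_t\ell)g(x,y)$. So we can couple the edges so that each edge from such a source to $x$ is also an edge to $x'$, independently with probability at least $1-C\rho_t\ell$. Except with probability $n^{-6}$, the point $x$ receives at most $CK_t$ edges, all from such sources. Hence
\begin{equation}\label{eq:sparseflat}
W_A(x,\tau)\le2W_A(x',\tau)+n^{-5}\qquad\text{for all }\tau .
\end{equation}

Suppose $M_0\le K_0$, and choose $\tau$ with $\sum_xP_0(x,\tau)=2k$. Each cell has at most $CK_0$ points of $A_0$, so~\eqref{eq:sparseflat} gives $\sum_{x\in A_0}P_0(x,\tau)\le CK_0k/(\lambda\rho_0^d)+o(1)=o(1)$. By~\eqref{eq:level}, whp $B_1=\emptyset$. Now let $t\le1$ and suppose $t+1$ is the first time with $M_{t+1}>K_{t+1}$. By~\eqref{eq:sparseflat} and Lemma~\ref{lem:flat}, this time is fresh, and $v_{t+1}\ge\sqrt{M_{t+1}}$ wherever $\mu_{t+1}\ge M_{t+1}/2$. So it is regular.

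It remains to show that the \emph{bad event}, that $B_1=\emptyset$ and $M_t\le K_t$ for all $t\le2$, has probability $o(1)$.

\medskip\noindent\textbf{Step 2: reduction to a fixed level.}
Write $K=K_2$ and $W=W_{A_1}$. Let $\cQ$ be the set of cells within distance $2\ell$ of $A_0$, so $|\cQ|\le Ck\ell^d$. By (G1) and (G2), every vertex has more than $k$ out-neighbors. So every winner has positive input, and $A_2\subset\bigcup\cQ$. Call $Q\in\cQ$ \emph{live at level $\tau$} if $\lambda\max_QW(\cdot,\tau)\ge1/K$.

On the bad event, \eqref{eq:sample} shows that the sum of $W(\cdot,\tau_1)$ over the vertices of any cell is at most $CK$, while its sum over the vertices of $\bigcup\cQ$ is at least $k/2$. The cells that are not live contribute $o(k)$. Using~\eqref{eq:sparseflat} for the first statement, we get
\begin{equation}\label{eq:bad}
\lambda\max_\Omega W(\cdot,\tau_1)<K^2,\qquad\text{and at least $k/K^2$ cells are live at level }\tau_1.
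\end{equation}

Condition on $\cG_1$, with $B_1=\emptyset$. The sources are $x_1^\circ$ and $k-1$ i.i.d.\ points, whose total intensity measure we call $\alpha$. We may assume $|\cQ|\ge k/K^2$. Let $\tau^\circ\ge0$ be the largest level at which the expected number of live cells is at least $k/K^3$. It exists because being live is a closed, decreasing condition on the level. By Markov's inequality, the probability that \eqref{eq:bad} holds with $\tau_1>\tau^\circ$ is at most $1/K$. So it suffices to prove that whp either $M_1>K_1$ or
\begin{equation}\label{eq:target}
\lambda\max_\Omega W(\cdot,\tau^\circ)\ge K^2 .
\end{equation}

Put $j=\lfloor\tau^\circ\rfloor$ and $H=\ell+\max_Q\alpha(Q)$, where the maximum is over all cells. Let $c_0$ be a small constant. If $j=0$, then $W(\cdot,\tau^\circ)=1$ at every source, and~\eqref{eq:target} holds. If $H\ge2\ell$, then whp some cell has at least $H/4$ sources. This gives $M_1\ge cH$, and it gives~\eqref{eq:target} if $j\le c_0H$. We may therefore assume $H\le CK_1$ and one of
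\[
\text{Case 1: }\ 1\le j\le c_0H\ \text{ and }\ H<2\ell,\qquad\qquad\text{Case 2: }\ j>c_0H .
\]

\noindent\textbf{Step 3: independent trials.}
At least $k/(2K^3)$ cells are live at level $\tau^\circ$ with probability at least $K^{-4}$ each. The \emph{neighborhood} of a cell is the union of the cells within distance $\ell$ of it. Choose $\lceil k^{0.9}\rceil$ of these cells with disjoint neighborhoods that avoid $x_1^\circ$. A sample point falls in the union of the neighborhoods with probability at most $k^{-0.1+o(1)}$. By Lemma~\ref{lem:prob}(d), we may replace the sources there by a Poisson process of intensity $\alpha$, at that cost in total variation.

For each chosen cell $Q$, compute $W$ from the sources in its neighborhood alone. This can only lower $W$, and it lowers it by at most $n^{-10}$ on $Q$. The neighborhoods are independent, so it is enough to show that each one produces~\eqref{eq:target} with probability at least $k^{-1/2}$.

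Fix $Q$. Let $\cE$ be the event that $\lambda W(x,\tau^\circ)\ge1/(2K)$ for some $x\in Q$, and that every cell of the neighborhood has at most $CH$ sources. Then $\P(\cE)\ge K^{-4}/2$. In particular $j\le CH$, by Lemma~\ref{lem:prob}(b). Let $R^2=C_1H/j$, where $C_1$ is large and does not depend on $c_0$. On $\cE$, the sources farther than $R$ from $Q$ send $j/2$ or more edges to $x$ with probability at most
\[
\big(C(H/j)e^{-R^2/4}\big)^{j/2}\le e^{-C_1H/16}\le n^{-10}.
\]
So $\cE$ forces at least $j/2$ sources within distance $R$ of $Q$. If $a$ is the intensity of that region, Lemma~\ref{lem:prob}(b) gives $(2ea/j)^{j/2}\ge K^{-4}/2$. Hence some cell $Q'$ within distance $R$ of $Q$ has
\[
\alpha(Q')\ge c\,jR^{-d}K^{-8/j}.
\]

\emph{Case 1.} The cell $Q'$ contains at least $j+1$ sources with probability at least
\[
(cR^{-d})^{2j}K^{-16}\ge\exp\big(-Cj\ln(C\ell/j)\big)K^{-16}\ge k^{-1/2},
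\]
provided $c_0$ is small. In that event $W(\cdot,\tau^\circ)\ge e^{-C(j+1)}\ge k^{-1/2}$ on $Q'$. Since $\lambda\ge k^{3/2}$, this gives~\eqref{eq:target}.

\emph{Case 2.} Now $R=O(1)$ and $\alpha(Q')\ge cH$. Add an independent Poisson process of intensity $\eta\alpha$ on $Q'$, where $\eta^2\alpha(Q')=\ell/4$. With probability at least $K^{-4}/4$, the original sources satisfy $\cE$ and at least $c\sqrt{H\ell}$ sources are added. The added sources then send more than $r$ edges to $x$ with probability at least $1/2$, for an integer $r\ge c\sqrt{H\ell}$. By Lemma~\ref{lem:hazard}, the new value of $W(x,\tau^\circ)$ is at least
\[
\tfrac12\min\big\{k^{-1/2},\ k^c/(2K\lambda)\big\}\ge K^2/\lambda .
\]
The likelihood ratio of the enlarged Poisson process to the original one has second moment $e^{\eta^2\alpha(Q')}=k^{1/4}$. By Cauchy--Schwarz, the original process satisfies~\eqref{eq:target} with probability at least $K^{-8}k^{-1/4}/16\ge k^{-1/2}$.
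\end{proof}

\subsection{Emergence of a single cluster}

By Lemmas~\ref{lem:start} and~\ref{lem:gauss} and induction, for each fixed $j$, whp all times $t_0\le t\le j$ are regular with $M_t\ge c^jK_0$ and $w_t\ge\ell^{20}$. Each of these rounds has a constant chance of making polynomial progress.

\begin{lemma}\label{lem:break}
There is a constant $c_1>0$ such that for each fixed $t\ge2$, with high probability,
\[
\P\big(M_{t+1}\ge\min\{0.999k,\ k^{c_1}M_t\}\ \big|\ \cG_t\big)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Condition on $\cG_t$. Then $A_t$ consists of the fixed set $A'=B_t\cup\{x_t^\circ\}$ and i.i.d.\ points $y_1,\dots,y_\kappa$ with some law $\nu$. Let $\bar\mu,\bar v$ be the conditional means of $\mu_t,v_t$, and put
\[
\bar M=\max\bar\mu,\qquad Z=\mu_t-\bar\mu,\qquad \cR=\{x\in\Omega:\bar\mu(x)\ge(1-1/\ell)\bar M\}.
\]
By Bernstein's inequality on a fine net, with conditional probability $1-o(1)$,
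\begin{equation}\label{eq:conc}
|Z|\le C\big(\sqrt{\bar M\ell}+\ell\big),\qquad |v_t-\bar v|\le C\big(\sqrt{\bar v\ell}+\ell\big)\qquad\text{on }\Omega .
\end{equation}
By Markov's inequality, we may assume that the hypotheses and conclusions of Lemma~\ref{lem:gauss} also hold with conditional probability $1-o(1)$. Any outcome on which they and~\eqref{eq:conc} hold has $M_t=(1+o(1))\bar M$, and it shows that
\[
\bar M\ge\bar v\ge\ell^{20}/2\ \text{ on }\cR,\qquad M_{A'}=o(\bar M),\qquad \kappa\ge k/2 .
\]
By Lemma~\ref{lem:kernel}(b), the number $N$ of cells that meet $\cR$ is at most $Ck/\bar M$.

\medskip\noindent\textbf{Step 1: a smooth version of the cap.}
Let $s_0=\sqrt{\epsilon\ell}/2$. Set $\psi(s)=\bar\Phi(s)$ for $s\ge s_0$, and $\psi(s)=\bar\Phi(s_0)e^{-s_0(s-s_0)}$ for $s<s_0$. Then $-(\ln\psi)'\ge s_0$ everywhere. For a continuous function $h$, define a probability density on $\cR$ by
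\[
p_h(x)=\frac\lambda k\,\psi\Big(\frac{\tau(h)-h(x)}{\sqrt{\bar v(x)}}\Big),
\]
where the number $\tau(h)$ is chosen to make the integral $1$.

Suppose $|h-h'|\le1$, and let $\Delta=h-h'-\tau(h)+\tau(h')$. By monotonicity $|\tau(h)-\tau(h')|\le1$, so $|\Delta|\le2$. With $\theta=s_0/\sqrt{\bar M}=o(1)$, the function $\ln(p_h/p_{h'})$ has the sign of $\Delta$ and absolute value at least $\theta|\Delta|$. Both densities integrate to $1$, so
\begin{equation}\label{eq:monotone}
\int(h-h')(p_h-p_{h'})=\int\Delta\,(p_h-p_{h'})\ge\frac\theta2\int\Delta^2p_h\ge\frac\theta2\Var_{p_h}(h-h').
\end{equation}

Let $p=p_{\mu_t}$, and let $\Ent(p)=-\sum_Qp(Q)\ln p(Q)$ be its entropy over cells. Let $q$ be the probability that two independent points drawn from $p$ are more than $1/100$ apart, and let $\bar q=\E q$.

\medskip\noindent\textbf{Step 2: a spread-out density is biased.}
Let $y_i'$ be an independent copy of $y_i$. Put $h_i=g(\cdot,y_i)-g(\cdot,y_i')$ and $p^{(i)}=p_{\mu_t-h_i}$. Swapping $y_i$ with $y_i'$ negates $h_i$ and swaps $p$ with $p^{(i)}$. So by~\eqref{eq:monotone},
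\begin{align*}
\E\int Zp&=\sum_i\E\int h_ip=\frac12\sum_i\E\int h_i\,(p-p^{(i)})\ge\frac\theta4\sum_i\E\Var_p(h_i)\\
&\ge\frac\theta8\,\E\iint\kappa\Var_\nu\big(g(x,\cdot)-g(x',\cdot)\big)\,p(x)p(x')\,dx\,dx'.
\end{align*}
For the last step, write $\Var_p(h_i)=\frac12\iint(h_i(x)-h_i(x'))^2p(x)p(x')$ and average over $y_i'$, which is independent of $p$.

Take $x,x'\in\cR$ with $|x-x'|>1/100$, and let $\phi=g(x,\cdot)-g(x',\cdot)$. Since $M_{A'}=o(\bar M)$, Lemma~\ref{lem:kernel}(d) applies to the measure $\kappa\nu$ and gives $\kappa\int\phi^2d\nu\ge c\bar M$. Also $\kappa\int\phi\,d\nu=o(\bar M)$ and $\kappa\ge\bar M/2$. Hence $\kappa\Var_\nu\phi\ge c\bar M$, and
\begin{equation}\label{eq:bias}
\E\int Zp\ge c\,\bar q\sqrt{\bar M\ell}.
\end{equation}

\noindent\textbf{Step 3: bias costs entropy.}
Let $Z_Q=\max_Q|Z|$. Applying the fundamental theorem of calculus in each coordinate gives $Z_Q\le C\sum_{\iota\in\{0,1\}^d}\int_Q|\partial^\iota Z|$. Each $\partial^\iota Z(x)$ is a sum of independent, centered, bounded variables, and its variance is at most $C\bar M$ by Lemma~\ref{lem:kernel}(a). Jensen's inequality and Lemma~\ref{lem:prob}(a) give $\E\exp(sZ_Q/\sqrt{\bar M})\le2e^{Cs^2}$ for $0\le s\le\sqrt\ell$. By concavity of the logarithm,
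\[
\frac s{\sqrt{\bar M}}\,\E\int Zp+\E\Ent(p)\le\E\ln\sum_{Q\cap\cR\ne\emptyset}e^{sZ_Q/\sqrt{\bar M}}\le\ln(2N)+Cs^2 .
\]
Insert~\eqref{eq:bias} and take $s$ to be a small multiple of $\bar q\sqrt\ell$. This yields
\[
\E[\ln N-\Ent(p)]\ge c\,\bar q^{\,2}\ell-1 .
\]
The variable in brackets lies in $[0,2\ell]$. So if $\bar q\ge10^{-4}$, then $\Ent(p)\le\ln N-c\ell$ with probability at least $c$. If $\bar q<10^{-4}$, then $q\le2\cdot10^{-4}$ with probability at least $1/2$.

\medskip\noindent\textbf{Step 4: return to the process.}
Assume~\eqref{eq:conc} and the conclusions of Lemma~\ref{lem:gauss}, and let $\tilde p=\lambda W/k$. Outside $\cR$ we have $\tau_t-\mu_t\ge\bar M/(2\ell)$, so $W\le n^{-10}$. On $\cR$ we have $v_t=(1+O(\ell^{-9}))\bar v$, and $W\le k^{-\epsilon/2}$ implies $(\tau_t-\mu_t)/\sqrt{\bar v}\ge s_0$. So $\tilde p$ is within $o(1)$ in $L^1$ of the function $\frac\lambda k\psi((\tau_t-\mu_t)/\sqrt{\bar v})$ on $\cR$. This function has integral $1+o(1)$, and it lies either everywhere above $p$ or everywhere below $p$. Therefore $\|p-\tilde p\|_1=o(1)$.

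If $q\le2\cdot10^{-4}$, some ball of radius $1/100$ centered in $\cR$ has $p$-mass at least $1-q$. Then~\eqref{eq:meanfield} gives $M_{t+1}\ge0.999k$.

In any case, \eqref{eq:meanfield} gives $\tilde p(Q)\le CM_{t+1}/k$ for every cell. The cells where $p(Q)$ exceeds twice this bound have total $p$-mass $o(1)$. Hence $\Ent(p)\ge\ln(k/M_{t+1})-o(\ell)$. If $\Ent(p)\le\ln N-c\ell$, this gives $M_{t+1}\ge k^{c/2}M_t$.
\end{proof}

\subsection{Convergence of $A_t$}

Let $u_t=k-M_t$, and let $z_t\in\Omega$ maximize $\mu_t$.

\begin{lemma}\label{lem:contract}
If $u_t\le k/1000$, then
\[
u_{t+1}\le\sum_{x\in A_{t+1}}(1-g(x,z_t))\le C\big(\sqrt{u_t\ell}+\ell\big).
\]
Consequently $u_{t+s}\le\min\{k/1000,\ C\ell k^{2^{-s}}\}$ for all $s\ge0$. If also $t\le\ell$, then every $x\in A_{t+1}$ satisfies $k|x-z_t|^2\le C(\sqrt{u_t\ell}+\ell)$.
\end{lemma}

\begin{proof}
The grain of $z_t$ contains more than $2k$ vertices, and they all have $k-\mu_t\le u_t+1$. Let $D$ be the average of $k-\mu_t$ over $A_{t+1}$. The winners have at least as much total input as any $k$ of these vertices, so (G3) gives
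\[
D-C\big(\sqrt{D\ell}+\ell\big)\le u_t+C\big(\sqrt{u_t\ell}+\ell\big).
\]
Hence $D-u_t\le C(\sqrt{u_t\ell}+\ell)$, and Lemma~\ref{lem:kernel}(e) gives the first claim. For a large constant $C'$, the numbers $b_t=\max\{1,u_t/(C'\ell)\}$ then satisfy $b_{t+1}\le\sqrt{b_t}$, which gives the second. For the last claim, argue in the same way with $D=k-\mu_t(x)$, using (G4) in place of (G3).
\end{proof}

The recursion in this lemma needs about $\log_2\ell$ rounds to reach $u_t=O(\ell)$, which is more than $t^*+O(1)$. We therefore treat the last rounds more precisely. Let $I_t=\sum_{y\in A_t}|y-m_t|^2$.

\begin{lemma}\label{lem:final}
Let $t\le k^{\epsilon/10}$. Suppose $|B_t|\le2k^{1-\epsilon/2}$ and $k\diam(A_t)^2\le\Gamma$, where $\ell\le\Gamma\le\ell^{O(1)}$. With probability at least $1-k^{-1/2}$ given $\cF_t$, we have $|B_{t+1}|\le2k^{1-\epsilon/2}$ and the following.
\begin{enumerate}[label=\textup{(\alph*)}]
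\item If $I_t>\epsilon\ell$, then $k\diam(A_{t+1})^2\le5\Gamma^2$ and $I_{t+1}\le\sqrt{I_t}$.
\item If $I_t\le\epsilon\ell$, then $I_{t+1}\le C$, and every vertex of $A_{t+1}$ has input $k$ and lies within $2\sqrt{\ell/k}$ of $m_t$.
\end{enumerate}
In case \textup{(b)}, the two displayed estimates of Theorem~\ref{thm:shape} hold with conditional probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put $a_0=I_t/2\le\Gamma/2$ and $s(x)=k|x-m_t|^2/2$, so that
\[
a(x):=\tfrac12\sum_{y\in A_t}|x-y|^2=a_0+s(x).
\]
Call a grain, and each of its points, \emph{near} if the grain meets the ball of radius $\Gamma/\sqrt k$ about $m_t$. Call a near vertex \emph{clean} if it receives all edges from $B_t$. For near $x$ and $y\in A_t$ we have $1-g(x,y)\le C\Gamma^2/k$. So by (G2), a near grain has at most $C|B_t|(n_0\Gamma^2/k+\ell)=o(n_0)$ vertices that are not clean.

Let $X(x)$ be the number of missing edges from $A_t\setminus B_t$ to $x$. In the grain of $m_t$, Markov's inequality gives $\P(X\le2\Gamma)\ge1/2$, so $\tau_t>k-2\Gamma$ by~\eqref{eq:level}. A vertex that is not near has $\E X\ge c\Gamma^2$, so it exceeds this level with probability at most $n^{-10}$. We may assume that all winners are near, which gives the bound on the diameter.

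For near $x$, both $-\sum\ln g(x,y)$ and the sum of the odds $(1-g(x,y))/g(x,y)$, taken over $y\in A_t\setminus B_t$, equal $a(x)+O(k^{-\epsilon/3})$. The ratio $\P(X=i)/\P(X=0)$ is the $i$th elementary symmetric polynomial in these odds, each of which is $O(\Gamma^2/k)$. It follows that
\begin{equation}\label{eq:poisson}
\P(X(x)=i)=(1+o(1))\,e^{-a(x)}a(x)^i/i!
\end{equation}
for $i=0$, and uniformly for $i\le2\Gamma+1$ when $a_0\ge1$.

In case (b), the grain of $m_t$ thus has at least $n_0k^{-\epsilon/2}/2\ge2k$ vertices of input $k$ in expectation, so $\tau_t>k$. In both cases let $j=k-\lfloor\tau_t\rfloor$ and define
\[
W(x)=\sum_{i=0}^j\chi_i\,e^{-a(x)}\frac{a(x)^i}{i!},\qquad
\chi_i=1\ \text{ for }i<j,\qquad \chi_j=\lfloor\tau_t\rfloor+1-\tau_t .
\]
By~\eqref{eq:poisson}, $P_t(x)\le(1+o(1))W(x)$ for near vertices, with asymptotic equality for clean ones. On a near grain, $a$ varies by at most $k^{-c}$, so $W$ varies by a factor $1+o(1)$. Thus the sum of $P_t$ over a near grain is $(1+o(1))n_0W$, and $W\le2k/n_0\le2k^{-3\epsilon/4}$ at all near points. Since $|O_t|\le(t+1)k$, the bound on $|B_{t+1}|$ follows from~\eqref{eq:sample}.

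\medskip\noindent\textbf{Case (a).}
Let $\theta=\frac14\sqrt{\epsilon\ell/a_0}<\frac12$ and $i=\lfloor(1-\theta)a_0\rfloor$. By Stirling's formula,
\[
e^{-a_0}a_0^i/i!\ge c\,a_0^{-1/2}e^{-(a_0-i)^2/a_0}=k^{-\epsilon/16-o(1)}>W(m_t).
\]
So $j\le i\le(1-\theta)a_0$. Comparing term by term, we get
\[
e^{-s(x)}\le W(x)/W(m_t)\le e^{-\theta s(x)}.
\]
The lower bound gives $\lambda k^{-d/2}W(m_t)\le Ck$. With $s_1=(\ln\ell)^2/\theta$, the upper bound then gives
\[
\sum_{x\text{ near}}P_t(x)s(x)\le2ks_1+Ck\int_{s_1/2}^\infty s^{d/2}e^{-\theta s}\,ds\le Cks_1,
\]
because $1/\theta\le\ell^{O(1)}$. Apply~\eqref{eq:sample} to $s/\Gamma^2$ on the near vertices. This gives $I_{t+1}\le Cs_1\le C(\ln\ell)^2\sqrt{I_t/\ell}\le\sqrt{I_t}$.

\medskip\noindent\textbf{Case (b).}
Here $j=0$, so $W$ is proportional to $e^{-s(x)}$. Then~\eqref{eq:sample} gives $I_{t+1}\le C$ and the Gaussian profile. The same proportionality holds at each fixed level in $[k,k+1)$. Consider the two levels at which the expected numbers of vertices above the level are $2k$ and $k/2$. By~\eqref{eq:level}, they enclose $\tau_t$. At either level, for fixed $b>0$, the expected number of vertices above the level and farther than $\sqrt{2b\ell/k}$ from $m_t$ is $k^{1-b+o(1)}$. For $b>1$, no such vertex exists except with probability $k^{1-b+o(1)}$. For $b<1$, one exists whp, by independence. Taking $b=2$ finishes (b), and letting $b\to1$ gives the constant $\sqrt2$.
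\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:time} and~\ref{thm:shape}]
Fix an integer $j\ge2$. Call round $t$ a \emph{success} if the event in Lemma~\ref{lem:break} occurs. The outcomes of the rounds up to $t-2$ are determined by $\cG_t$. So, up to an error probability $o(1)$, the successes in the even rounds $2\le t<j$ dominate independent trials with success probability $c_1$. In every round before $j$, $M_t$ drops by at most a constant factor. Since $M_t\le k$, it must have reached $0.999k$ after $\lceil2/c_1\rceil$ successes. Hence, with probability at least $1-Ce^{-cj}-o(1)$, we have $u_t\le k/1000$ for some $t\le j$. Assume this. By Lemma~\ref{lem:contract}, the same bound holds at all later times.

Let $t_1=\lfloor t^*\rfloor-6$. Since $2^{-t^*}=(\ln\ell)/\ell$, for $j\le t\le t_1$ we have
\[
w_t\ge(k/2)^{32(\ln\ell)/\ell}\,\ell^{-10}\ge\ell^{20}.
\]
We already know that $w_t\ge\ell^{20}$ for $t_0\le t\le j$. By Lemma~\ref{lem:gauss}, all times from $t_0$ to $t_1+1$ are regular.

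For $t_0\le t\le t_1$, this gives $u_t\ge v_t(z_t)\ge\ell^{20}$. For $t<t_0$ we have $u_t\ge k-K_2$. But a set in a ball of radius $\ell^9/\sqrt k$ has $u_t\le\ell^{18}$. So no $A_t$ with $t\le t_1$ fits in such a ball. Since $j$ is arbitrary, this holds whp, which proves the lower bound.

For the upper bound, Lemma~\ref{lem:contract} gives $u_{t_1}\le C\ell k^{2^{j-t_1}}\le C\ell^{1+2^{j+7}}$, and then
\[
I_{t_1+1}\le k\diam(A_{t_1+1})^2\le\ell^{2^{j+7}}.
\]
Time $t_1+1$ is fresh, so Lemma~\ref{lem:final} applies to it. After at most $j+8$ uses of part (a), we have $I_t\le\epsilon\ell$, and $\Gamma$ has remained a fixed power of $\ell$. Part (b) then reproduces its own hypotheses with $\Gamma=16\ell$. It applies in every round from $t_1+j+9$ to $k^{\epsilon/10}$, with total failure probability $o(1)$. In particular $T\le t^*+j+4$, which proves Theorem~\ref{thm:time}. Letting $j\to\infty$ proves Theorem~\ref{thm:shape}.
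\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forever}]
At time $T$ we have $I_T\le4\ell$ and $u_T\le2\ell$. The first part of Lemma~\ref{lem:contract} has no restriction on time. So $u_t\le C\ell$ and $\sum_{x\in A_{t+1}}(1-g(x,z_t))\le C\ell$ for all $t\ge T$. Thus the winners within distance $2$ of $z_t$ contribute at most $C\ell$ to $\sum|x-z_t|^2$, and the set $J$ of remaining winners has $|J|\le C\ell$.

By (G3), any $k$ vertices in the grain of $z_t$ miss at most $C\ell$ edges from $A_t$ on average. The grain has more than $2k$ vertices, so at least $k$ of them have input at least $k-C\ell$. Hence every winner does too. All but $C\ell$ sources are within distance $1$ of $z_t$. So each $x\in J$ receives at least $k/2$ edges of length at least $|x-z_t|/2$ from $A_t$.

For fixed sets $A$ and $J$ with $|A|=k$, let $\Sigma$ be the sum of the squared lengths of the edges from $A$ to $J$. Given the positions, $\E e^{\Sigma/2}\le2^{k|J|}$. By a union bound, whp $\Sigma\le Ck(|J|+\ell)$ for all $A$ and all $J$ with $|J|\le k$. Therefore $\sum_{x\in J}|x-z_t|^2\le C\ell$, and $I_{t+1}\le C\ell$.

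For the lower bound, take a $k$-set $A$ whose squared distances to its centroid sum to at most $\epsilon\ell/2$. Take a grain inside the ball of radius $\sqrt{\epsilon\ell/(2k)}$ about that centroid. Each vertex of the grain receives all edges from $A$ with probability at least $k^{-\epsilon/2}$. So at least $k$ of them do, except with probability $\exp(-ck^{1+\epsilon/4})$. Whp this holds for all of the at most $n^{k+1}$ choices of set and grain.

On such a graph, suppose $I_t\le\epsilon\ell/2$. With probability at least $n^{-k}$, the tie-breaking divides $A_{t+1}$ as evenly as possible between two such grains at distance at least $c\sqrt{\ell/k}$. Then $I_{t+1}\ge c\ell$. So almost surely $I_t\ge c\ell$ infinitely often.
\end{proof}

\section{Conclusion and further questions}\label{sec:conclusion}

\paragraph{Parameter range.}
The width $k^{-1/d}$ is not a threshold for convergence. Under~\eqref{eq:range}, neither the convergence time (up to $O(1)$ in probability) nor the rescaled shape depends on $\sigma$, apart from truncation at the boundary. When $n\sigma^d$ is polynomially smaller than $k^{1+d/2}$, the natural radius is $(k/n)^{1/d}$ and we expect most winners to repeat. Our proof does not cover that range.

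\paragraph{The additive term.}
We proved that $T-t^*$ has an exponential tail in the limit. We do not know whether it is below a fixed constant with high probability.

\paragraph{Other starting sets and later times.}
An adversarial $A_0$ may consist of several very tight clusters. Such a set is not regular, and Lemma~\ref{lem:break} does not apply to it. It also remains open whether the Gaussian profile holds at each fixed time beyond $k^{\epsilon/10}$, where we have only Theorem~\ref{thm:forever}.

\section{Appendix}

\subsection{Probability Preliminaries}

\begin{lemma}\label{lem:prob}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $X$ have variance $v$ and be a sum of independent variables, each within $b$ of its mean. Then $\P(|X-\E X|>\sqrt{2vs}+bs)\le2e^{-s}$ for $s>0$, and $\E e^{s(X-\E X)}\le e^{s^2v}$ for $|s|\le1/b$.
\item If $X$ is Poisson or a sum of independent indicators, then $\P(X\ge s)\le(e\,\E X/s)^s$ for $s>0$.
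\item If $X$ is a sum of independent indicators with variance $v\ge\ell^4$, then $\P(X-\E X\ge s\sqrt v)=(1+o(1))\bar\Phi(s)$, uniformly for $-1\le s\le C\sqrt\ell$.
\item The total variation distance between $\mathrm{Bin}(m,p)$ and $\mathrm{Poisson}(mp)$ is at most $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the Bernstein and Chernoff bounds. Part (c) is Cram\'er's moderate deviation theorem. For $s\ge0$, \cite[Proposition~4.5]{CFS13} gives relative error $O((1+s^3)/\sqrt v)$ in this range, and for $s<0$ the Berry--Esseen theorem suffices. Part (d) is in~\cite{BH84}.
\end{proof}

\begin{lemma}\label{lem:hazard}
Let $X$ be a sum of independent indicators with mean at most $CH$, where $H\ge\ell$. For all integers $j$ and $r\ge0$,
\[
\P(X\ge j-r)\ge\min\big\{k^{-1/2},\ e^{cr\sqrt{\ell/H}}\,\P(X\ge j)\big\}.
\]
\end{lemma}

\begin{proof}
The law of $X$ is log-concave, and hence so is $\pi(i)=\P(X\ge i)$. Let $i_0$ be the largest integer with $\pi(i_0)\ge1/2$, and let $i_1$ be the smallest with $\pi(i_1)<k^{-1/2}$. Bernstein's inequality gives $i_1-i_0\le C\sqrt{H\ell}$. By log-concavity, $\pi(i)\ge e^{c\sqrt{\ell/H}}\pi(i+1)$ for all $i\ge i_1$. If $j-r\ge i_1$, apply this $r$ times. Otherwise $\pi(j-r)\ge k^{-1/2}$.
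\end{proof}

\subsection{Estimates for the Gaussian Kernel}

Let $\alpha$ be a finite nonzero measure on $\Omega$. Put $\mu(x)=\int g(x,y)\,d\alpha(y)$, $v(x)=\int g(1-g)\,d\alpha$ and $M=\max_{\mathbb R^d}\mu$. The maximum is attained in $\Omega$, because projecting onto $\Omega$ does not increase the distance to any point of $\Omega$.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The largest mass of a cell is $\Theta(M)$, and $\int(1+|x-y|)^{2d}\sqrt{g(x,y)}\,d\alpha(y)\le CM$ for all $x$. In particular, points farther than $R$ from $x$ contribute at most $CMe^{-R^2/4}$ to $\mu(x)$.
\item The set $\{\mu\ge M/2\}$ meets at most $C\alpha(\Omega)/M$ cells.
\item With $r=|x-x'|$,
\[
|\mu(x')-\mu(x)|\le C\sqrt{M(M-\mu(x))}\,r+CMr^2,\qquad
\big|\sqrt{v(x')}-\sqrt{v(x)}\big|\le C\sqrt M\,r .
\]
\item If $\mu(x),\mu(x')\ge(1-10^{-6})M$ and $|x-x'|\ge1/100$, then $\int(g(x,\cdot)-g(x',\cdot))^2d\alpha\ge cM$.
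\item If $\alpha(\Omega)=k$, $M\ge0.999k$ and $\mu(z)=M$, then $M-\mu(x)\ge\frac k4(1-g(x,z))$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $g\ge e^{-d/2}$ within a cell, so each cell has mass at most $CM$. The other claims follow by summing over cells.

(b) Since $\sum_Q\max_{x\in Q}g(x,y)\le C$ for each $y$, we have $\sum_Q\max_Q\mu\le C\alpha(\Omega)$.

(c) By (a), the Hessian of $\mu$ has norm at most $CM$. As $\mu\le M$ on $\mathbb R^d$, a gradient step shows that $|\nabla\mu|^2\le CM(M-\mu)$. Taylor's theorem gives the first bound. For the second, $\sqrt{v(x)}$ is the $L^2(\alpha)$ norm of $\sqrt{g(1-g)}$, whose gradient in $x$ has length at most $C(1+|x-y|)\sqrt g$. Now use (a).

(d) We have $\sqrt{g(x,y)g(x',y)}=e^{-|x-x'|^2/8}g(\frac{x+x'}2,y)$. So $\phi=g(x,\cdot)-g(x',\cdot)$ satisfies
\[
\int|\phi|\,d\alpha\ge\int\big(\sqrt{g(x,\cdot)}-\sqrt{g(x',\cdot)}\big)^2d\alpha\ge2M\big(1-10^{-6}-e^{-1/80000}\big)\ge cM .
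\]
By H\"older's inequality, $\int|\phi|\le(\int\phi^2)^{1/3}(\int|\phi|^{1/2})^{2/3}$. The last integral is at most $CM$ by (a).

(e) Let $u=k-M$. The Hessian of $1-g(\cdot,y)$ is at least $\frac12\mathrm{Id}$ within distance $1/2$ of $y$, and at least $-\mathrm{Id}$ everywhere. The mass farther than $1/4$ from $z$ is at most $33u$. So within distance $1/4$ of $z$, the Hessian of $k-\mu$ is at least $\frac k4\mathrm{Id}$, and $M-\mu(x)\ge k|x-z|^2/8$. This proves the claim there.

For $|x-z|>1/4$, we use that $\delta=\sqrt{1-g}$ is a metric: $\delta(x,y)$ is a constant multiple of the $L^2$ distance between $e^{-|x-\cdot|^2}$ and $e^{-|y-\cdot|^2}$. Minkowski's inequality gives $\sqrt{k-\mu(x)}\ge\sqrt k\,\delta(x,z)-\sqrt u$. Since $k\delta(x,z)^2\ge k/33\ge30u$, it follows that $M-\mu(x)\ge k\delta(x,z)^2/2$.
\end{proof}

\end{document}
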